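\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\sech}{sech}

\title{Signature kernels give the exact intermittency constants\\ of the stochastic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $p$-th moment of the one-dimensional wave equation $\partial_t^2u=\partial_x^2u+\lambda u\dot W$, driven by space-time white noise, is known to grow like the exponential of a quantity of order $p^{3/2}t$. Unlike for the heat equation, the constant has not been identified. We show that the integer moments of the Riemann function of this equation are signature kernels over a partially commutative alphabet. The argument by which Salvi, Cass, Foster, Lyons and Yang derive a Goursat PDE for the signature kernel gives a closed equation for these moments, and we construct a supersolution that is asymptotically sharp. We prove that the moment Lyapunov exponent $\gamma_p$ exists for every real $p>1$, that $\gamma_4=6\lambda/\sqrt{10}$, and that $\gamma_p=\frac{\lambda}{3\sqrt2}p^{3/2}+O(\sqrt p)$. At a fixed time we find the exact constants in the high moments, in the tail, and in the almost sure growth of the spatial maximum. Finally, we deduce a sharp bound for the signature kernel itself.
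\end{abstract}

\section{Introduction}

A wave travelling through a randomly fluctuating medium can be amplified enormously at a few places while remaining moderate at most others. This phenomenon, called \emph{intermittency}, is measured by the growth of the moments of the field, and it governs the height of the tallest peaks. Its basic model is the following linear equation, known as the \emph{hyperbolic Anderson model}.

\begin{definition}\label{def:model}
Let $W$ be white noise on $\R^2$, and fix constants $\lambda>0$, $u_0>0$ and $v_0\ge0$. We denote by $u$ the continuous mild solution \cite{walsh} of $\partial_t^2u=\partial_x^2u+\lambda u\dot W$ with initial position $u_0$ and initial velocity $v_0$, that is
\begin{equation}\label{eq:mild}
u(t,x)=u_0+v_0t+\frac\lambda2\int_0^t\int_{|y-x|<t-s}u(s,y)\,W(ds,dy).
\end{equation}
Its $p$-th \emph{Lyapunov exponent} is $\gamma_p=\lim_{t\to\infty}t^{-1}\log\E|u(t,x)|^p$, when the limit exists.
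\end{definition}

For the heat equation with the same noise the picture is complete. The exponents $(p^3-p)/24$ predicted by Kardar \cite{kardar} were proved for integers by X.~Chen \cite{chen15} and for real $p$ in \cite{dastsai,ghosallin}. The exact growth of the spatial maximum was found in \cite{chen16}.

For the wave equation, the study of intermittency goes back to Dalang and Mueller \cite{dm}. Conus, Joseph, Khoshnevisan and Shiu \cite{cjks} estimated the moments and the spatial maximum for \eqref{eq:mild}. L.~Chen and Dalang \cite{cd} computed the second moment, which gives $\gamma_2=\lambda/\sqrt2$, and bounded the higher ones. Upper and lower bounds of the same order $p^{3/2}t$ for $\log\E|u|^p$, with different constants, are given in \cite{cgs,huwang}. Exact asymptotics have been obtained by Balan, L.~Chen and X.~Chen \cite{bcc} for noise that does not depend on time. For space-time white noise, to our knowledge, neither the constant in front of $p^{3/2}$ nor the existence of $\gamma_p$ for general $p$ was known. The obstacle is that $u$ changes sign and its moments do not solve a Schr\"odinger equation with a known ground state. We get around it with an idea from the theory of kernels for sequential data.

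\begin{definition}
Let $X:[0,a]\to\R^d$ be continuously differentiable. For a word $w=w_1\cdots w_N$ in the letters $1,\dots,d$, put
\[
S(X)^w_a=\int_{0<s_1<\dots<s_N<a}dX^{w_1}_{s_1}\cdots dX^{w_N}_{s_N},
\]
with the value $1$ for the empty word. These numbers form the \emph{signature} of $X$. The \emph{signature kernel} \cite{ko} of two paths is $k_{X,Y}(a,b)=\sum_wS(X)^w_a\,S(Y)^w_b$.
\end{definition}

Salvi, Cass, Foster, Lyons and Yang \cite[Theorem 2.5]{salvi} showed that this sum over words never has to be expanded. Removing the last letter of each word closes it into the \emph{Goursat problem}
\begin{equation}\label{eq:goursat}
\partial_a\partial_bk=Vk,\qquad k(0,\cdot)=k(\cdot,0)=1,
\end{equation}
with $V(a,b)=\langle\dot X_a,\dot Y_b\rangle$.

Our goal is to use this correspondence in both directions. In Section~\ref{sec:kernel} we write the wave equation as \eqref{eq:goursat} with white noise for $V$. We show that its moments are signature kernels in which some letters commute, and that removing the last letter again gives a closed equation. In Section~\ref{sec:growth} we bound the solution of that equation above and below. In Section~\ref{sec:cauchy} we return to \eqref{eq:mild} and prove that $\gamma_p$ exists for all $p>1$, with
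\[
\gamma_4=\frac{6\lambda}{\sqrt{10}},\qquad \gamma_p=\frac{\lambda}{3\sqrt2}\,p^{3/2}+O(\sqrt p)\quad(p\to\infty).
\]
In Section~\ref{sec:appl} we deduce that for every fixed $t>0$
\[
\lim_{y\to\infty}\frac{\log\PP(|u(t,x)|>e^y)}{y^3}=-\frac{8}{3\lambda^2t^2},\qquad
\lim_{R\to\infty}\frac{\log\max_{|x|\le R}|u(t,x)|}{(\log R)^{1/3}}=\Big(\frac{3\lambda^2t^2}{8}\Big)^{1/3}\ \text{ a.s.}
\]

\begin{remark}
The standard facts (F1)--(F5) about Wiener chaos that we use are stated in Appendix~\ref{app}. The passage to null coordinates is classical \cite{walsh}. Partially commutative words were introduced by Cartier and Foata \cite{cf}, and norms of sums of partially commuting generators are studied in \cite{oty}. Our supersolution is modelled on the bound state of the attractive Bose gas \cite{mcguire} used by Kardar. Bounding moments below by a Cameron--Martin shift is a standard device, and the potential we shift by is the extremal one in Keller's eigenvalue problem \cite{keller}. The passage from moments to peaks follows the scheme of \cite{chen16,cjks}.
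\end{remark}

\section{The moments of the Riemann function are signature kernels}\label{sec:kernel}

For $z=(t,x)$ and $z'=(t',x')$ write $z\prec z'$ if $|x'-x|<t'-t$. We call $z_1\prec\dots\prec z_n$ a \emph{chain}, and write $z_i=(t_i,x_i)$. With $J(t)=u_0+v_0t$, iteration of \eqref{eq:mild} gives
\begin{equation}\label{eq:chaos}
u(z)=J(t)+\sum_{n\ge1}\Big(\frac\lambda2\Big)^nI_n\big(J(t_1)\,\one\{t_1>0,\ z_1\prec\dots\prec z_n\prec z\}\big),
\end{equation}
where $I_n$ is the multiple Wiener--It\^o integral.

\begin{definition}
For $z\prec z'$, the \emph{Riemann function} is
\[
G_{z,z'}=1+\sum_{n\ge1}\Big(\frac\lambda2\Big)^nI_n\big(\one\{z\prec z_1\prec\dots\prec z_n\prec z'\}\big).
\]
\end{definition}

In the null coordinates $(t+x,t-x)$, the relation $\prec$ means that both coordinates increase, and $\sqrt2\,W$ becomes a standard white noise $B$. Throughout we put
\[
\sigma=\frac{\lambda}{2\sqrt2},\qquad c=\frac{2\sigma}3=\frac{\lambda}{3\sqrt2}.
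\]
Let $C_n(a,b)$ be the set of $n$-tuples of points of $(0,a)\times(0,b)$ that increase in both coordinates. Then $G_{z,z'}$ has the law of
\begin{equation}\label{eq:G}
G(a,b)=1+\sum_{n\ge1}\sigma^nI^B_n(\one_{C_n(a,b)}),\qquad a,b=(t'-t)\pm(x'-x).
\end{equation}
This is the solution of \eqref{eq:goursat} with $V=\sigma\dot B$. By scaling, its law depends on $(a,b)$ only through $ab$. The set $C_n(a,b)$ has volume $(ab)^n/n!^2$. Hence (F2) shows that the series converges absolutely in every $L^p$, with
\begin{equation}\label{eq:hyper}
\|G(a,b)\|_p\le e^{\sigma\sqrt{(p-1)ab}}\qquad(p\ge2).
\end{equation}
The series \eqref{eq:chaos} converges for the same reason.

\begin{lemma}\label{lem:fekete}
For every real $p\ge1$ the limit $g_p=\lim_{L\to\infty}L^{-1}\log\E|G(L,L)|^p$ exists in $[0,\infty)$, and $\E|G(a,b)|^p\le e^{g_p\sqrt{ab}}$ for all $a,b>0$.
\end{lemma}

\begin{proof}
Condition $G(L+L',L+L')$ on the noise in $[0,L]^2\cup[L,L+L']^2$. A chain in this set is a chain in the first square followed by one in the second. By (F3), the conditional expectation is therefore the product of independent copies of $G(L,L)$ and $G(L',L')$. By Jensen's inequality, $\psi(L)=\log\E|G(L,L)|^p$ is superadditive. It is nonnegative because $\E G=1$, and it grows at most linearly by \eqref{eq:hyper}. Fekete's lemma gives $\lim\psi(L)/L=\sup\psi(L)/L$.
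\end{proof}

\subsection{The signature kernel of traces}

Fix an integer $p\ge2$, and let $\mathcal P$ be the alphabet of two-element subsets of $\{1,\dots,p\}$.

\begin{definition}
Two words over $\mathcal P$ are \emph{equivalent} if one is obtained from the other by a permutation of positions that keeps the order of any two letters that intersect. Thus disjoint pairs commute. The equivalence classes are called \emph{traces}. Let $c_N$ be the number of ordered pairs of equivalent words of length $N$, that is, the sum of $|D|^2$ over the traces $D$ of length $N$. For paths in $\R^{\mathcal P}$ put
\[
k^{\rm tr}_{X,Y}(a,b)=\sum_D\Big(\sum_{w\in D}S(X)^w_a\Big)\Big(\sum_{w\in D}S(Y)^w_b\Big).
\]
\end{definition}

For $\bb\in[0,\infty)^p$, let $\bb^{ij\to\tau}$ be the vector obtained by replacing both $b_i$ and $b_j$ by $\tau$. Define the positive operator
\[
(\A f)(\bb)=\sum_{i<j}\int_0^{\min(b_i,b_j)}f(\bb^{ij\to\tau})\,d\tau .
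\]

\begin{theorem}\label{thm:kernel}
Let $X_a=\sigma a\,(1,\dots,1)\in\R^{\mathcal P}$. Then
\begin{equation}\label{eq:moment}
\E\,G(a,b)^p=k^{\rm tr}_{X,X}(a,b)=\sum_{N\ge0}c_N\frac{(\sigma^2ab)^N}{N!^2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:closed}
\E\prod_{i=1}^pG(a,b_i)=\sum_{N\ge0}\frac{(\sigma^2a)^N}{N!}(\A^N1)(\bb),\qquad (\A^N1)(b,\dots,b)=\frac{c_Nb^N}{N!}.
\end{equation}
\end{theorem}

\begin{proof}
Expand each $G(a,b_i)$ by \eqref{eq:G} and apply the diagram formula (F1). Each term is an integral over $p$ chains glued at $N$ points, every point belonging to exactly two chains. Split the integral according to the order of the first coordinates of these points. Then list, in that order, the pair of chains through each point. This produces a word $w\in\mathcal P^N$.

Conversely, $w$ determines the lengths of the chains, the gluing and the order: the letter $\{i,j\}$ glues the next unused points of chains $i$ and $j$. So the terms correspond bijectively to words. The first coordinates contribute $a^N/N!$. The second coordinates range over the set $O_w(\bb)$ of all $\tau\in(0,\infty)^N$ such that
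\[
\tau_m<\tau_{m'}\ \text{ if } m<m' \text{ and } w_m\cap w_{m'}\neq\emptyset,\qquad \tau_m<b_i\ \text{ if } i\in w_m .
\]
Therefore
\[
\E\prod_iG(a,b_i)=\sum_N\frac{(\sigma^2a)^N}{N!}F_N(\bb),\qquad F_N(\bb)=\sum_{w\in\mathcal P^N}\operatorname{vol}O_w(\bb),\quad F_0=1.
\]

Now remove the last letter, say $w_N=\{i,j\}$. Given $\tau_N=\tau<\min(b_i,b_j)$, the remaining coordinates range over $O_{w_1\cdots w_{N-1}}(\bb^{ij\to\tau})$. Hence $F_N=\A F_{N-1}$, which is the first identity in \eqref{eq:closed}.

Suppose that all $b_i$ equal $b$. Up to a null set, $O_w$ is a disjoint union of simplices of volume $b^N/N!$, one for each permutation that keeps the order of intersecting letters. Equal letters intersect, so these permutations correspond bijectively to the words equivalent to $w$. Summing over $w$ gives the second identity in \eqref{eq:closed}. Since $S(X)^w_a=(\sigma a)^N/N!$, equation \eqref{eq:moment} follows.
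\end{proof}

\begin{remark}
The first identity in \eqref{eq:closed} says that $M=\E\prod_iG(a,b_i)$ solves $\partial_aM=\sigma^2\A M$. For $p=2$, $M$ depends on $\bb$ only through $\min(b_1,b_2)$, and this is the Goursat problem \eqref{eq:goursat} with $V=\sigma^2$. For $p\le3$ no two letters commute, and $k^{\rm tr}$ is the usual signature kernel.
\end{remark}

\subsection{The even exponents}

\begin{corollary}\label{cor:even}
The limit $r_p=\lim_Nc_N^{1/(2N)}$ exists, and $g_p=2\sigma r_p$ for even $p$. Moreover $r_2=1$ and $r_4=6/\sqrt5$.
\end{corollary}

\begin{proof}
Concatenation of equivalent pairs gives $c_{N+N'}\ge c_Nc_{N'}$, and $c_N\le|\mathcal P|^{2N}$. So $r_p$ exists and $c_N\le r_p^{2N}$. Since $\sum_Nz^{2N}/N!^2\le e^{2z}$, equation \eqref{eq:moment} gives $g_p\le2\sigma r_p$. For $r<r_p$, keeping only the term $N=\lfloor\sigma rL\rfloor$ and using Stirling's formula gives $g_p\ge2\sigma r$.

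For $p=2$ we have $c_N=1$. For $p=4$ the six letters form three couples of complementary pairs, and distinct letters commute only within a couple. Cut a word into maximal blocks whose letters belong to one couple. Equivalence only rearranges letters within blocks. A block of length $n$ from a given couple contributes $\sum_j\binom nj^2=\binom{2n}n$ pairs, and consecutive blocks belong to different couples. With $\phi(z)=\sum_{n\ge1}\binom{2n}nz^n=(1-4z)^{-1/2}-1$, we obtain
\[
\sum_Nc_Nz^N=1+\frac{3\phi(z)}{1-2\phi(z)} .
\]
For $z>0$ the series converges exactly when $\phi(z)<1/2$, that is, when $z<5/36$. Hence $r_4^2=36/5$.
\end{proof}

\section{The growth rate of the kernel}\label{sec:growth}

The estimate \eqref{eq:hyper} gives $g_p\le\sigma p^{3/2}$. In this section we show that the true constant is $2\sigma/3$.

\subsection{A supersolution}

Take numbers $0=\alpha_0<\alpha_1<\dots<\alpha_p=\alpha_{p+1}$, and put
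\[
\delta_m=\alpha_m-\alpha_{m-1}\quad(1\le m\le p),\qquad H_0=0,\qquad H_m=\alpha_2+\dots+\alpha_{m+1}\quad(1\le m\le p).
\]
For $\bb\in[0,\infty)^p$ let $n(\xi)=\#\{i:b_i>\xi\}$, and define
\[
\Phi(\bb)=\exp\int_0^\infty H_{n(\xi)}\,d\xi .
\]

\begin{lemma}\label{lem:super}
We have $\A\Phi\le\Lambda\Phi$, where $\Lambda=\frac14\sum_{m=1}^p\delta_m^{-1}$.
\end{lemma}

\begin{proof}
Replacing $b_i$ and $b_j$ by $\tau<\min(b_i,b_j)$ lowers $n(\xi)$ by $\one_{[\tau,b_i)}(\xi)+\one_{[\tau,b_j)}(\xi)$. We have $H_m-H_{m-1}\ge\alpha_m$ and $H_m-H_{m-2}\ge2\alpha_m$. Therefore
\[
\frac{\Phi(\bb^{ij\to\tau})}{\Phi(\bb)}\le f_i(\tau)f_j(\tau),\qquad
f_i(\tau)=\one\{\tau<b_i\}\exp\Big(-\int_\tau^{b_i}\alpha_{n(\xi)}\,d\xi\Big).
\]
Summing over pairs gives
\[
\frac{(\A\Phi)(\bb)}{\Phi(\bb)}\le\frac12\int_0^\infty y(\tau)^2\,d\tau,\qquad y=\sum_if_i .
\]

By symmetry we may assume $b_1\ge\dots\ge b_p$, and we put $b_{p+1}=0$. Let $y_0=0$ and
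\[
y_m=\sum_{i\le m}\exp\Big(-\int_{b_{m+1}}^{b_i}\alpha_{n(\xi)}\,d\xi\Big)=(1+y_{m-1})\,e^{-\alpha_m(b_m-b_{m+1})}.
\]
On $[b_{m+1},b_m)$ we have $n=m$ and $y(\tau)=(1+y_{m-1})e^{-\alpha_m(b_m-\tau)}$. Consequently
\begin{equation}\label{eq:tele}
\frac12\int_0^\infty y^2\,d\tau=\frac14\sum_{m=1}^p\frac{(1+y_{m-1})^2-y_m^2}{\alpha_m}.
\end{equation}
For $m=1$ we have $(1+y_0)^2/\alpha_1=1/\delta_1$. For $m\ge2$, since $\alpha_m=\delta_m+\alpha_{m-1}$, the Cauchy--Schwarz inequality gives
\[
\frac{(1+y_{m-1})^2}{\alpha_m}\le\frac1{\delta_m}+\frac{y_{m-1}^2}{\alpha_{m-1}}.
\]
After this substitution the sum in \eqref{eq:tele} telescopes, and \eqref{eq:tele} is at most $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every integer $p\ge2$ we have $r_p\le\frac12\sum_{j=2}^{p+1}\sqrt j\le\frac13(p+2)^{3/2}$.
\end{theorem}

\begin{proof}
Let $\Sigma=\sum_{j=2}^{p+1}\sqrt j$ and choose $\delta_m=(p+2-m)^{-1/2}$. Then $\Lambda=\Sigma/4$, and
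\[
H_p\le\sum_{m=1}^{p+1}\alpha_m=\sum_{m=1}^p(p+2-m)\delta_m=\Sigma .
\]
Since $1\le\Phi$ and $\A$ is positive, Lemma~\ref{lem:super} gives $\A^N1\le\Lambda^N\Phi$. Evaluate this at $(b,\dots,b)$, where $\Phi=e^{H_pb}$. By \eqref{eq:closed},
\[
\frac{c_Nb^N}{N!}\le\Big(\frac\Sigma4\Big)^Ne^{\Sigma b}.
\]
The choice $b=N/\Sigma$ gives $c_N\le N!\,(e/N)^N(\Sigma/2)^{2N}$. Hence $r_p\le\Sigma/2$. Finally, $\Sigma\le\int_0^{p+2}\sqrt s\,ds$.
\end{proof}

\subsection{An explicit Goursat solution}

For $V\in L^2((0,a)\times(0,b))$, the solution of \eqref{eq:goursat} is
\[
k_V(a,b)=1+\sum_{n\ge1}\int_{C_n(a,b)}V^{\otimes n}.
\]
The $n$-th term is at most $(ab)^{n/2}\|V\|_2^n/n!$ in modulus, so the series converges and is continuous in $V$.

\begin{lemma}\label{lem:shift}
For every real $p>1$,
\[
|k_V(a,b)|\le\|G(a,b)\|_p\,\exp\Big(\frac{\|V\|_2^2}{2(p-1)\sigma^2}\Big).
\]
\end{lemma}

\begin{proof}
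By (F4), $k_V(a,b)=\E[G(a,b)\,\mathcal E(V/\sigma)]$. Apply H\"older's inequality with the conjugate exponent $q$, for which $q-1=1/(p-1)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For all real $p>1$ and $L>0$ we have $\|G(L,L)\|_p\ge\frac13\,e^{cL\sqrt{p-1}}$.
\end{theorem}

\begin{proof}
For $\kappa>0$ let
\[
V(a,b)=2\kappa^2\sech^2\big(\kappa(a-b)\big),\qquad h(a,b)=\frac{2}{e^{-2\kappa a}+e^{-2\kappa b}} .
\]
Differentiation gives $\partial_a\partial_bh=Vh$. Hence $h=h_0+\int_0^a\int_0^bVh$, where
\[
h_0(a,b)=h(a,0)+h(0,b)-h(0,0)\le3 .
\]
Since $V\ge0$, iterating this equation gives $h\le3k_V$. Using $\int_\R\sech^4=4/3$, we obtain on the square $(0,L)^2$
\begin{equation}\label{eq:soliton}
k_V(L,L)\ge\tfrac13e^{2\kappa L},\qquad \|V\|_2^2\le\tfrac{16}3\kappa^3L .
\end{equation}
By Lemma~\ref{lem:shift},
\[
\|G(L,L)\|_p\ge\frac13\exp\Big(2\kappa L-\frac{8\kappa^3L}{3(p-1)\sigma^2}\Big).
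\]
Take $\kappa=\frac12\sigma\sqrt{p-1}$.
\end{proof}

\begin{corollary}\label{cor:gp}
For even $p$ we have $c\,p\sqrt{p-1}\le g_p\le c\,(p+2)^{3/2}$. As $p\to\infty$ through real values, $g_p=c\,p^{3/2}+O(\sqrt p)$.
\end{corollary}

\begin{proof}
The lower bound holds for all real $p>1$ by Theorem~\ref{thm:lower}. The upper bound follows from Corollary~\ref{cor:even} and Theorem~\ref{thm:upper}. For real $p\ge2$, let $p'$ be the even integer in $[p,p+2)$. Since $L^p$ norms increase with $p$,
\[
g_p/p\le g_{p'}/p'\le c\sqrt p+O(p^{-1/2}). \qedhere
\]
\end{proof}

\section{From the Goursat problem to the Cauchy problem}\label{sec:cauchy}

We now compare $u$ with the Riemann function. Let $m_q$ be the $L^q$ norm of a standard Gaussian variable.

\begin{lemma}\label{lem:compare}
Let $p>1$, $1/p+1/q=1$ and $\varepsilon>0$. Then
\begin{align}
\|u(t,x)\|_p&\le\Big(\frac{2u_0}\varepsilon+v_0\Big)(t+\varepsilon)\,e^{g_p(t+\varepsilon)/p}&&(t\ge0),\label{eq:up}\\
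\|u(t,x)\|_p&\ge\frac{\sigma u_0\varepsilon}{m_q}\,\|G(t-\varepsilon,t-\varepsilon)\|_p&&(t>\varepsilon).\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
Let $z=(t,x)$, and let $\F_+$ be generated by the noise at positive times. For $\eta\ge0$ define
\[
U_\eta=\frac12\int_{|y-x|<t+\eta}\E\big[G_{(-\eta,y),z}\mid\F_+\big]\,dy .
\]
For $t_1>0$, the set of $y$ with $(-\eta,y)\prec z_1$ has length $2(t_1+\eta)$. By (F3), $U_\eta$ is therefore the series \eqref{eq:chaos} with $J(s)$ replaced by $s+\eta$. It follows that
\[
u(z)=\frac{u_0}\varepsilon(U_\varepsilon-U_0)+v_0U_0 .
\]
The rectangle associated with $G_{(-\eta,y),z}$ has area $(t+\eta)^2-(x-y)^2\le(t+\eta)^2$. So Minkowski's inequality and Lemma~\ref{lem:fekete} give $\|U_\eta\|_p\le(t+\eta)e^{g_p(t+\eta)/p}$. This proves \eqref{eq:up}.

For \eqref{eq:low}, let
\[
Q=\{z':(0,x)\prec z'\prec(\varepsilon,x)\},\qquad D=\{z':(\varepsilon,x)\prec z'\prec z\}.
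\]
Every point of $Q$ precedes every point of $D$, and $|Q|=\varepsilon^2/2$. Separate the chains in $Q\cup D$ according to whether they meet $Q$. By (F3),
\[
\E[u(z)\mid\F_{Q\cup D}]=Z_D+Z_Q\,G_{(\varepsilon,x),z}.
\]
Here $Z_D$ is $\F_D$-measurable, and $Z_Q$ is the sum over $n\ge1$ in \eqref{eq:chaos} restricted to chains in $Q$. The variable $W(Q)$ is centred, independent of $\F_D$, and orthogonal to all chaoses but the first. Hence
\[
\E[u(z)W(Q)\mid\F_D]=\frac\lambda2\Big(\int_QJ\Big)\,G_{(\varepsilon,x),z}.
\]
By the conditional H\"older inequality, the left side has $L^p$ norm at most $\|u(z)\|_p\,m_q|Q|^{1/2}$. Since $J\ge u_0$ and $\frac\lambda2|Q|^{1/2}=\sigma\varepsilon$, we obtain \eqref{eq:low}.
\end{proof}

The next two theorems are our main results.

\begin{theorem}\label{thm:main}
For every real $p>1$ the Lyapunov exponent $\gamma_p$ exists and does not depend on $x$, $u_0$ or $v_0$. For even $p$,
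\[
\gamma_p=\frac{\lambda r_p}{\sqrt2},\qquad \frac{\lambda}{3\sqrt2}\,p\sqrt{p-1}\le\gamma_p\le\frac{\lambda}{3\sqrt2}\,(p+2)^{3/2}.
\]
In particular $\gamma_4=6\lambda/\sqrt{10}$. As $p\to\infty$ through real values, $\gamma_p=\frac{\lambda}{3\sqrt2}p^{3/2}+O(\sqrt p)$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:compare} with $\varepsilon=1$ shows that $\gamma_p$ exists and equals $g_p$. Apply Corollaries~\ref{cor:even} and~\ref{cor:gp}.
\end{proof}

\begin{theorem}\label{thm:high}
For every fixed $t>0$, as $p\to\infty$,
\[
\log\E|u(t,x)|^p=\frac{\lambda t}{3\sqrt2}\,p^{3/2}+O(p\log p).
\]
The same holds for $\log\sup_{0\le s\le t}\E|u(s,x)|^p$.
\end{theorem}

\begin{proof}
Take $\varepsilon=p^{-1/2}$ in Lemma~\ref{lem:compare}. The right side of \eqref{eq:up} increases with $t$. So Corollary~\ref{cor:gp} gives $\log\sup_{s\le t}\|u(s,x)\|_p\le ct\sqrt p+O(\log p)$. For $p\ge2$ we have $m_q\le1$. Then \eqref{eq:low} and Theorem~\ref{thm:lower} give $\log\|u(t,x)\|_p\ge ct\sqrt p-O(\log p)$.
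\end{proof}

\section{Applications}\label{sec:appl}

We draw three consequences. The first two concern the wave equation at a fixed time $t>0$, and for them we put
\[
\beta=ct,\qquad \theta=\frac{4}{27\beta^2}=\frac{8}{3\lambda^2t^2}.
\]
The third returns to the signature kernel.

\subsection{The tail of the solution}

\begin{theorem}\label{thm:tail}
We have $\lim_{y\to\infty}y^{-3}\log\PP(|u(t,x)|>e^y)=-\theta$.
\end{theorem}

\begin{proof}
Write $Z=|u(t,x)|$ and choose $p$ so that $y=\frac32\beta\sqrt p$. Then $\beta p^{3/2}=2\theta y^3$ and $py=3\theta y^3$. Markov's inequality and Theorem~\ref{thm:high} give
\begin{equation}\label{eq:markov}
\PP(Z>e^y)\le e^{-py}\,\E Z^p=e^{-(\theta+o(1))y^3}.
\end{equation}

For the converse, fix $\delta,\eta\in(0,1)$. By Theorem~\ref{thm:high},
\begin{align*}
\E[Z^p;Z\ge e^{(1+\delta)y}]&\le e^{-\eta p(1+\delta)y}\,\E Z^{(1+\eta)p}
=\exp\Big(\beta p^{3/2}\big[(1+\eta)^{3/2}-\tfrac32\eta(1+\delta)+o(1)\big]\Big),\\
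\E[Z^p;Z\le e^{(1-\delta)y}]&\le e^{\eta p(1-\delta)y}\,\E Z^{(1-\eta)p}
=\exp\Big(\beta p^{3/2}\big[(1-\eta)^{3/2}+\tfrac32\eta(1-\delta)+o(1)\big]\Big).
\end{align*}
Apart from the $o(1)$, both brackets equal $1-\frac32\delta\eta+O(\eta^2)$. For small $\eta$, both expectations are therefore $o(\E Z^p)$. Hence, for large $y$,
\[
\PP(Z>e^{(1-\delta)y})\ge\tfrac12e^{-p(1+\delta)y}\,\E Z^p=e^{-(1+3\delta+o(1))\theta y^3}.
\]
Replace $y$ by $y/(1-\delta)$ and let $\delta\to0$.
\end{proof}

\subsection{The height of the tallest peak}

\begin{theorem}
Almost surely,
\[
\lim_{R\to\infty}\frac{\log\max_{|x|\le R}|u(t,x)|}{(\log R)^{1/3}}=\theta^{-1/3}=\Big(\frac{3\lambda^2t^2}8\Big)^{1/3}.
\]
\end{theorem}

\begin{proof}
The field $u(t,\cdot)$ is stationary. Put $K_p=\sup_{s\le t}\|u(s,0)\|_p$. The domains of integration in \eqref{eq:mild} for $x$ and $x'$ differ by a set of area at most $2t|x-x'|$. So (F5) gives
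\[
\|u(t,x)-u(t,x')\|_p\le\lambda K_p\sqrt{2pt\,|x-x'|}.
\]
Let $Z^*=\max_{0\le x\le1}|u(t,x)|$. Chaining over the dyadic points yields, for $p\ge4$,
\[
\|Z^*\|_p\le2K_p+\lambda K_p\sqrt{2pt}\sum_{n\ge1}2^{n/p-n/2}=O(\sqrt p\,K_p).
\]
By Theorem~\ref{thm:high}, the bound \eqref{eq:markov} therefore holds for $Z^*$ as well.

Let $M_R=\log\max_{|x|\le R}|u(t,x)|$ and $y_R=(\theta^{-1}\log R)^{1/3}$, and fix $\delta\in(0,1)$. For integer $R$, a union bound gives
\[
\PP(M_R>(1+\delta)y_R)\le2R^{\,1-(1+\delta)^3+o(1)}.
\]
The variables $u(t,2tj)$, $j\in\mathbb Z$, depend on the noise in disjoint cones, so they are independent. By Theorem~\ref{thm:tail},
\[
\PP(M_R\le(1-\delta)y_R)\le\big(1-R^{-(1-\delta)^3+o(1)}\big)^{\lfloor R/(2t)\rfloor}.
\]
Both bounds are summable along $R=2^n$. The Borel--Cantelli lemma gives $M_R/y_R\to1$ along this sequence. Since $M_R$ is nondecreasing and $y_{2R}/y_R\to1$, the full limit follows.
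\end{proof}

\subsection{A sharp bound for the signature kernel}

\begin{theorem}
For all continuously differentiable paths $X,Y$ in $\R^d$,
\[
\log|k_{X,Y}(a,b)|\le\Big(\frac32\,ab\int_0^a\!\!\int_0^b\langle\dot X_s,\dot Y_\tau\rangle^2\,d\tau\,ds\Big)^{1/3}.
\]
No constant smaller than $3/2$ is valid in all dimensions.
\end{theorem}

\begin{proof}
By \cite[Theorem 2.5]{salvi}, $k_{X,Y}=k_V$ with $V(s,\tau)=\langle\dot X_s,\dot Y_\tau\rangle$. We may assume $V\ne0$. For even $p$ and any $\sigma>0$, Lemmas~\ref{lem:shift} and~\ref{lem:fekete} and Corollary~\ref{cor:gp} give
\[
\log|k_V(a,b)|\le\frac{2\sigma(p+2)^{3/2}}{3p}\sqrt{ab}+\frac{\|V\|_2^2}{2(p-1)\sigma^2}.
\]
Put $\sigma=\rho/\sqrt p$ and let $p\to\infty$. The right side tends to $\frac23\rho\sqrt{ab}+\|V\|_2^2/(2\rho^2)$. The choice $\rho^3=\frac32\|V\|_2^2/\sqrt{ab}$ gives the inequality.

For the potential in \eqref{eq:soliton} with $\kappa=1$, we have $\log k_V(L,L)\ge2L-\log3$, while $(\frac32L^2\|V\|_2^2)^{1/3}\le2L$. This potential is an $L^2$ limit of polynomials, and every polynomial has the form $\langle\dot X_s,\dot Y_\tau\rangle$ in some dimension. Letting $L\to\infty$ shows that the constant is optimal.
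\end{proof}

\section{Conclusion}

We expressed the moments of the Riemann function of the stochastic wave equation as signature kernels of traces, and closed the sum over words into a single evolution equation. A supersolution of that equation and an explicit Goursat solution give matching bounds. This determines the constants in the high moments, the tail and the spatial maximum, as well as the exponent $\gamma_4$. For even $p\ge6$ the exponent is identified with the combinatorial growth rate $r_p$, which we know up to $O(\sqrt p)$. We have not found a closed formula for it.

\begin{thebibliography}{99}\small
\bibitem{bcc} R.~M. Balan, L.~Chen and X.~Chen. Exact asymptotics of the stochastic wave equation with time-independent noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58, 2022.
\bibitem{cf} P.~Cartier and D.~Foata. \emph{Probl\`emes combinatoires de commutation et r\'earrangements}. Lecture Notes in Math. 85, Springer, 1969.
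\bibitem{cd} L.~Chen and R.~C. Dalang. Moment bounds and asymptotics for the stochastic wave equation. \emph{Stochastic Process. Appl.} 125, 2015.
\bibitem{cgs} L.~Chen, Y.~Guo and J.~Song. Moments and asymptotics for a class of SPDEs with space-time white noise. \emph{Trans. Amer. Math. Soc.}, 2024.
\bibitem{chen15} X.~Chen. Precise intermittency for the parabolic Anderson equation with an $(1+1)$-dimensional time-space white noise. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51, 2015.
\bibitem{chen16} X.~Chen. Spatial asymptotics for the parabolic Anderson models with generalized time-space Gaussian noise. \emph{Ann. Probab.} 44, 2016.
\bibitem{cjks} D.~Conus, M.~Joseph, D.~Khoshnevisan and S.-Y. Shiu. Intermittency and chaos for a nonlinear stochastic wave equation in dimension 1. In \emph{Malliavin Calculus and Stochastic Analysis}, Springer, 2013.
\bibitem{dm} R.~C. Dalang and C.~Mueller. Intermittency properties in a hyperbolic Anderson problem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45, 2009.
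\bibitem{dastsai} S.~Das and L.-C. Tsai. Fractional moments of the stochastic heat equation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.
\bibitem{ghosallin} P.~Ghosal and Y.~Lin. Lyapunov exponents of the SHE for general initial data. arXiv:2007.06505.
\bibitem{huwang} Y.~Hu and X.~Wang. Matching upper and lower moment bounds for a large class of stochastic PDEs driven by general space-time Gaussian noises. \emph{Stoch. Partial Differ. Equ. Anal. Comput.}, 2024.
\bibitem{janson} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{kardar} M.~Kardar. Replica Bethe ansatz studies of two-dimensional interfaces with quenched random impurities. \emph{Nuclear Phys. B} 290, 1987.
\bibitem{keller} J.~B. Keller. Lower bounds and isoperimetric inequalities for eigenvalues of the Schr\"odinger equation. \emph{J. Math. Phys.} 2, 1961.
\bibitem{khosh} D.~Khoshnevisan. \emph{Analysis of Stochastic Partial Differential Equations}. CBMS Regional Conference Series 119, AMS, 2014.
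\bibitem{ko} F.~J. Kir\'aly and H.~Oberhauser. Kernels for sequentially ordered data. \emph{J. Mach. Learn. Res.} 20, 2019.
\bibitem{mcguire} J.~B. McGuire. Study of exactly soluble one-dimensional $N$-body problems. \emph{J. Math. Phys.} 5, 1964.
\bibitem{nualart} D.~Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.
\bibitem{oty} P.~Oliveira Santos, R.~Tripathi and P.~Youssef. Khintchine inequalities, trace monoids and Tur\'an-type problems. Preprint, 2025.
\bibitem{salvi} C.~Salvi, T.~Cass, J.~Foster, T.~Lyons and W.~Yang. The signature kernel is the solution of a Goursat PDE. \emph{SIAM J. Math. Data Sci.} 3, 2021. arXiv:2006.14794.
\bibitem{walsh} J.~B. Walsh. An introduction to stochastic partial differential equations. Lecture Notes in Math. 1180, Springer, 1986.
\end{thebibliography}

\appendix
\section{Background on Wiener chaos}\label{app}

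Let $W$ be white noise on $\R^2$. For $f\in L^2((\R^2)^n)$, $I_n(f)$ denotes the multiple Wiener--It\^o integral of the symmetrisation of $f$. For $D\subset\R^2$, $\F_D$ is the $\sigma$-field generated by the noise in $D$. Facts (F1)--(F4) can be found in \cite{janson,nualart}, and (F5) in \cite{khosh}.

\begin{itemize}
\item[(F1)] \emph{Diagram formula.} The expectation $\E\prod_iI_{n_i}(f_i)$ is a sum over the perfect matchings of the $\sum_in_i$ variables in which no two variables of the same $f_i$ are matched. Each term is the integral of $\prod_if_i$ after matched variables have been identified. In particular, $\|I_n(f)\|_2=\|f\|_2$ when $f$ is supported on chains.

\item[(F2)] \emph{Hypercontractivity.} For $p\ge2$, $\|I_n(f)\|_p\le(p-1)^{n/2}\|I_n(f)\|_2$.

\item[(F3)] \emph{Conditioning and products.} We have $\E[I_n(f)\mid\F_D]=I_n(f\one_{D^n})$. If $f$ and $g$ are supported in $D^m$ and $(D')^n$, with $D$ and $D'$ disjoint, then $I_m(f)I_n(g)=I_{m+n}(f\otimes g)$.

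\item[(F4)] \emph{Cameron--Martin shift.} For $h\in L^2(\R^2)$ let $\mathcal E(h)=\exp(I_1(h)-\frac12\|h\|_2^2)$. Then $\E[I_n(f)\mathcal E(h)]=\langle f,h^{\otimes n}\rangle$ and $\|\mathcal E(h)\|_q=e^{(q-1)\|h\|_2^2/2}$.

\item[(F5)] \emph{Burkholder--Davis--Gundy inequality.} For a predictable field $\varphi$ and $p\ge2$,
\[
\Big\|\int\varphi\,dW\Big\|_p^2\le4p\int\|\varphi(s,y)\|_p^2\,ds\,dy .
\]
\end{itemize}

\end{document}
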